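\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Kalg}{\overline{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aff}{\mathbf{A}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Dyn}{\mathcal{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\preper}{\operatorname{Preper}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\fb}{\bar{f}}
\newcommand{\gb}{\bar{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Unlikely intersections for $p$-adic power series}
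\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ and let $f$ and $g$ be nonzero elements of $X \cdot \OO_K\dcroc{X}$, with $f$ noninvertible and $g$ not of finite order. We show that if $f$ and $g$ share infinitely many preperiodic points in the open unit disk, then they share all of them, and that they then commute if $f'(0) \neq 0$. We deduce this from a Manin--Mumford and Tate--Voloch theorem for curves in the open bidisk, valid for every pair of noninvertible series with infinitely many preperiodic points. No formal group is needed. The main tool is a rigidity theorem for iterated extensions of local fields of characteristic $p$.
\end{abstract}

\subjclass{11S82 (11S15; 11S31; 37P20; 37P35)}

\keywords{Unlikely intersections; $p$-adic dynamical systems; preperiodic points; dynamical Manin--Mumford; ramification}

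\maketitle

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Qp$, with ring of integers $\OO_K$, uniformizer $\pi$ and residue field $k$, and let $D$ be the open unit disk of an algebraic closure $\Kalg$. A power series $f \in X \cdot \OO_K\dcroc{X}$ maps $D$ to itself. We write $f^n$ for its $n$-th iterate and $\preper(f)$ for the set of points of $D$ whose orbit is finite. The series $f$ is noninvertible if $\pi$ divides $f'(0)$, and a noninvertible series is stable if $f'(0) \neq 0$.

Berger proved in \cite{Ber} that two formal groups over $\OO_K$ with infinitely many common torsion points are equal. These points are the preperiodic points of the multiplication by $p$ maps. He asked (\S 4.4 of ibid.) how much of a $p$-adic dynamical system, in the sense of Lubin \cite{Lub}, is determined by its preperiodic points. Serban then asked, in the introduction of \cite{Serb}, whether results of this kind require a formal group in the background. Our first theorem shows that they do not.

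\begin{enonce*}{Theorem A}
Let $f$ and $g$ be nonzero elements of $X \cdot \OO_K\dcroc{X}$ such that $f$ is noninvertible and no iterate of $g$ is equal to $X$. If $\preper(f) \cap \preper(g)$ is infinite, then $\preper(f) = \preper(g)$. If in addition $f$ is stable, then $f \circ g = g \circ f$.
\end{enonce*}

Theorem A comes from a description of all the curves of $D^2$ that contain infinitely many preperiodic points. Let us call $f$ \emph{admissible} if it is nonzero and noninvertible and $\preper(f)$ is infinite. This just means that $f$ is noninvertible, is nonzero modulo $\pi$, and has a zero in $D \setminus \{0\}$. Such a series has a canonical meromorphic differential form $\omega_f$ on $D$, whose poles are the points of $\preper(f)$ (see \S \ref{secnon}). If $f$ is stable, $\omega_f$ is the logarithmic differential of Lubin's logarithm $\Log_f$.

By a \emph{curve} we mean the zero set $C \subset D^2$ of a series $\Phi \in \OO_K\dcroc{X,Y}$ that is irreducible in $\OO_L\dcroc{X,Y}$ for every finite extension $L/K$. We say that $C$ is \emph{transverse} if it is neither a horizontal nor a vertical line.

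\begin{enonce*}{Theorem B}
Let $f$ and $g$ be admissible and let $C = \{\Phi = 0\}$ be a transverse curve. The following are equivalent.
\begin{enumerate}
\item $C$ contains infinitely many points of $\preper(f) \times \preper(g)$.
\item $\Phi$ tends to $0$ along a sequence of distinct points of $\preper(f) \times \preper(g)$.
\item The forms $\omega_f(x)$ and $\omega_g(y)$ are constant multiples of each other on $C$.
\item For all $(x,y) \in C$, we have $x \in \preper(f)$ if and only if $y \in \preper(g)$.
\end{enumerate}
If these conditions hold and one of the series is stable, then so is the other, and there exist integers $a,b \geq 1$ and $c \in \Kalg^\times$ such that $\Log_g(y)^a = c \cdot \Log_f(x)^b$ on $C$.
\end{enonce*}

This gives the dynamical Manin--Mumford statement in its usual form, and the analogue of the property studied by Tate and Voloch in \cite{TV}.

\begin{enonce*}{Theorem C}
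Let $f$ and $g$ be admissible.
\begin{enumerate}
\item If $f$ is stable, a curve contains infinitely many preperiodic points of $f \times f$ if and only if it is preperiodic under $f \times f$.
\item If $\Phi \in \OO_K\dcroc{X,Y}$, the nonzero values of $\Phi$ on $\preper(f) \times \preper(g)$ are bounded away from $0$.
\end{enumerate}
\end{enonce*}

For complex rational maps, the counterpart of theorem A is due to Baker and DeMarco \cite{BD}, and the curves with infinitely many preperiodic points were classified by Ghioca, Nguyen and Ye \cite{GNY}. Uniform versions appear in \cite{GY} and \cite{JY}. The proofs of \cite{BD} and \cite{GNY} rest on heights and equidistribution, which are not available for power series. On the $p$-adic disk, the results that we know of involve formal groups. Besides \cite{Ber}, there is Serban's Manin--Mumford and Tate--Voloch theorem for $p$-divisible formal groups of any dimension \cite{Serb}. Sarkar and Shaikh \cite{SS} consider Berger's question assuming Lubin's conjecture, which predicts a formal group whenever $f$ commutes with an invertible series of infinite order. We do not use this conjecture. Most of the series to which our theorems apply, for example $pX+X^p+X^{p+1}$, commute with no such series (see \S 6 of \cite{Lub}).

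Berger's proof uses an element of $\Gal(\Kalg/K)$ that acts on the torsion points as a power series. We start instead from an idea of Boxall \cite{Box}, also used in \cite{Serb}: the Galois group moves a preperiodic point $y$ throughout its fiber under $g^n$. If $(x,y) \in C$, we have to show that $x$ then stays in a bounded number of fibers of an iterate of $f$. This is the main difficulty, since we know almost nothing about the Galois groups involved. Reducing modulo $\pi$ turns it into a question about the symmetries of a Cantor set in characteristic $p$, in the spirit of Levin's work on Julia sets \cite{Lev}. We answer that question in \S \ref{secchar}. The symmetries form a compact group with an expanding partial endomorphism, to which we adapt an argument from Kitchens' theory of group shifts \cite{Kit}. We return to characteristic $0$ in \S \ref{secgal} and find the equation of $C$ in \S \ref{secform}. The three theorems are proved in \S \ref{secmain}.

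\section{Noninvertible power series}
\label{secnon}

Let $v$ be the valuation of $\Kalg$ such that $v(\pi)=1$, and let $\bar{h}$ denote the reduction modulo $\pi$ of a power series $h$. A point $x \in D$ is near the boundary if $v(x)$ is small. We often use two consequences of the Weierstrass preparation theorem.
\begin{itemize}
\item[(W1)] A nonzero $h \in \OO_K\dcroc{X}$ has finitely many zeros in $D$. Near the boundary, $v(h(x)) = \nu + \delta v(x)$, where $\pi^\nu$ is the largest power of $\pi$ dividing $h$ and $\delta \geq 0$.
\item[(W2)] Let $h$ be an integral power series over a local field, whose reduction has order $\delta$ with $1 \leq \delta < \infty$. If $v(x)>0$, then $v(h(x)) = \sum_z v(x-z)$, where $z$ runs over the $\delta$ zeros of $h$ counted with multiplicity. In particular $v(x-z) \geq v(h(x))/\delta$ for some zero $z$.
\end{itemize}

Let $f$ be nonzero and noninvertible, and write $\Lambda_f = \preper(f)$. We have $v(f(x)) \geq v(x) + \min(1,v(x))$. All orbits therefore tend to $0$, and $\Lambda_f$ is the set of zeros of the iterates of $f$. The nonzero zeros of $f$ have bounded valuation, so the same inequality shows that \emph{for each $\eta>0$, only finitely many points of $\Lambda_f$ have valuation $\geq \eta$}. If $\fb=0$, then $v(f(x)) \geq 1$ on $D$ and $\Lambda_f$ is finite.

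From now on $f$ is admissible. The order $d$ of $\fb$ is then finite and at least $2$, and $f : D \to D$ is finite of degree $d$. We have $v(f(x)) \geq \min(1, d v(x))$, and $v(f(x)) = d v(x)$ as soon as one of these two numbers is $<1$. Write $x \sim_f x'$ if $f^n(x)=f^n(x')$ for some $n$, and let $r$ be the order of vanishing of $f$ at $0$.

If $r=1$, the series $\Log_f = \lim f^n/f'(0)^n$ is holomorphic on $D$ and satisfies $\Log_f'(0)=1$ and $\Log_f \circ f = f'(0) \cdot \Log_f$ (\S\S 1--2 of \cite{Lub}). Its fibers are the classes of $\sim_f$. In this case we put $\beta_f = \Log_f$.

If $r \geq 2$, there is an analytic coordinate $\beta_f$ on a small disk around $0$, defined over a finite extension of $K$, such that $\beta_f(f(x)) = \beta_f(x)^r$ (proposition 3.3 of \cite{RL}). Two points of this disk are equivalent under $\sim_f$ if and only if their coordinates differ by a root of unity whose order divides a power of $r$.

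In both cases, the form $\omega_f = \mathrm{d}\beta_f/\beta_f$ satisfies $f^*\omega_f = r \omega_f$ near $0$. The formula $\omega_f = r^{-n} (f^n)^*\omega_f$ extends it to a meromorphic form on $D$. Its poles are simple and are exactly the points of $\Lambda_f$, and its residue at $0$ is $1$.

\begin{lemm}
\label{sep}
Let $f$ be admissible.
\begin{enumerate}
\item For every $\eps>0$, there exist $m \geq 0$ and $\eta>0$ with the following property. If $v(x-x') \geq \eps$, and if $f^N(x)=f^N(x')$ has valuation $\leq \eta$ for some $N$, then $f^m(x)=f^m(x')$.
\item The numbers $v(x-x')$, for distinct $x,x' \in \Lambda_f$, are bounded.
\end{enumerate}
\end{lemm}

\begin{proof}
We can assume that $\eps \leq 1$. Let $\pi^\nu$ be the largest power of $\pi$ dividing $f'$. By (W1), there is $0<\eta<1$ such that $v(f'(z)) < \nu+\eps$ whenever $v(z) \leq \eta$. We have $f(z)-f(z') = (z-z') \Delta$ with $\Delta \equiv f'(z) \bmod (z-z')$. Therefore:
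\begin{itemize}
\item[(a)] $v(f(z)-f(z')) \geq v(z-z') + \min(\nu, v(z-z'))$;
\item[(b)] if $z \neq z'$, $v(z) \leq \eta$ and $v(z-z') \geq \nu+\eps$, then $f(z) \neq f(z')$.
\end{itemize}
Let $m = \lceil \nu/\eps \rceil$. In the situation of (1), we have $v(f^j(x)-f^j(x')) \geq \nu+\eps$ for all $j \geq m$ by (a). If $N \leq m$ there is nothing to prove, and otherwise we apply (b) for $m \leq j < N$.

For (2), take $\eps=1$ and suppose that $v(x-x') \geq \nu+1$. Let $j$ be minimal such that $v(f^j(x))>\eta$. By (a) and (b), $f^j(x)$ and $f^j(x')$ are distinct elements of the finite set $\Lambda_f \cap \{v>\eta\}$, and $v(x-x') \leq v(f^j(x)-f^j(x'))$.
\end{proof}

The next lemma is a form of eventual stability, in the sense of \cite{JL}.

\begin{lemm}
\label{conj}
Let $f$ be admissible, let $L/K$ be finite and take $n \geq 0$. For all but finitely many $x \in \Lambda_f$, the equation $f^n(x')=f^n(x)$ has $d^n$ distinct solutions, and they are all conjugate to $x$ over $L$.
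\end{lemm}

\begin{proof}
Choose $0<\eta<1$ such that $f'$ has no zero of valuation $\leq \eta$. Every $x \in \Lambda_f$ with $v(x) \leq \eta$ is an iterated preimage of one of the finitely many $z \in \Lambda_f$ such that $\eta/d < v(z) \leq \eta$. Fix such a $z$. The set $f^{-j}(z)$ has $d^j$ elements. They have valuation $v(z)/d^j$, so their degree over $L(z)$ is at least a positive constant times $d^j$. The number of orbits of $\Gal(\Kalg/L(z))$ on $f^{-j}(z)$ is therefore bounded. It is also nondecreasing in $j$, hence constant for $j \geq j_0$. For $j \geq j_0$, the preimage under $f^n$ of an orbit in $f^{-j}(z)$ is then a single orbit.
\end{proof}

\section{Rigidity in characteristic $p$}
\label{secchar}

Let $\Omega$ be an algebraic closure of the field of Laurent series over $k$, with valuation $v$ and completion $\widehat{\Omega}$. Let $\MM$ be the set of nonzero elements of $\Omega$ of positive valuation, and let $G$ be the group of $k$-automorphisms of $\Omega$ that preserve $v$. If $t \in \MM$, then $\Omega$ is an algebraic closure of $k\dpar{t}$, and the stabilizer $G_t$ of $t$ is the absolute Galois group of this field. The group $G_t \cap G_{t'}$ is open in $G_t$ and in $G_{t'}$. We call a subgroup of $G$ open if it contains an open subgroup of one, hence of every, $G_t$.

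Given a nonzero $\phi \in X \cdot k\dcroc{X}$ and $t \in \MM$, consider the increasing union
\[ H(\phi,t) = \bigcup_{n \geq 0} G_{\phi^n(t)}. \]
By Eisenstein's criterion, $G_{\phi^n(t)}$ acts transitively on the solutions of $\phi^n(z)=\phi^n(t)$. For nonzero $z,z' \in \widehat{\Omega}$ of the same positive valuation, let
\[ s(z,z') = \frac{v(z-z')}{v(z)} - 1. \]
We say that $z$ is \emph{proximal} to $t$ if $v(z)=v(t)$ and $\limsup_n s(\phi^n(z),\phi^n(t)) = \infty$.

\begin{theo}
\label{rigid}
Let $\phi \in X \cdot k\dcroc{X}$ be nonzero and take $t \in \MM$.
\begin{enumerate}
\item The intersection of the groups $H(\phi,z)$, over all $z \in \MM$ proximal to $t$, is open.
\item Every open normal subgroup of $H(\phi,t)$ has finite index.
\end{enumerate}
\end{theo}

We will use the theorem in the following form.

\begin{coro}
\label{commens}
Let $\phi,\chi \in X \cdot k\dcroc{X}$ be nonzero, take $t,w \in \MM$, and let $I$ be an infinite set of positive integers. Suppose that each element of the orbit $H(\chi,w) \cdot w$ can be written as $\sigma w$, where $\sigma \in H(\chi,w)$ satisfies
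\begin{equation}
\label{asym}
s(\phi^n(\sigma t),\phi^n(t)) \to \infty \quad \text{as $n \to \infty$ in $I$.}
\end{equation}
Then $H(\phi,t) \cap H(\chi,w)$ has finite index in $H(\chi,w)$.
\end{coro}

\begin{proof}
Write $H = H(\phi,t)$ and $H' = H(\chi,w)$. The elements of $G$ are isometries that commute with $\phi$, so the $\sigma \in H'$ satisfying \eqref{asym} form a subgroup $H''$. We have $H' = H'' G_w$ and $H'' \supset G_w \cap G_t$. Hence $H''$ has finite index in $H'$.

If $\sigma \in H''$, then $\sigma H \sigma^{-1} = H(\phi,\sigma t)$ and $\sigma t$ is proximal to $t$. By part (1) of theorem \ref{rigid}, the group $\bigcap_{\sigma \in H''} \sigma H \sigma^{-1}$ is open. The group $\bigcap_{\sigma \in H'} \sigma H \sigma^{-1}$ is a finite intersection of conjugates of it, so it is open as well. Its intersection with $H'$ is an open normal subgroup of $H'$ contained in $H$, and we conclude by applying part (2) to $H'$.
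\end{proof}

The rest of this {\S} is devoted to the proof of theorem \ref{rigid}.

\subsection{Ramification groups}

The groups $H(\phi,z)$ do not change if $\phi$ is replaced by an iterate. Neither does proximality, since applying $\phi$ divides $s+1$ by at most the order of $\phi$. We can thus assume that $\phi(X) = \phi_0(X)^q$, where $\phi_0' \neq 0$ and $q \geq 1$ is a power of $|k|$. The $q$-th power map commutes with $\phi_0$, and preserves $s$ and the stabilizers, so we can replace $\phi$ by $\phi_0$. If $\phi$ now has order $1$, then only $t$ is proximal to $t$, the group $H(\phi,t)=G_t$ is compact, and the theorem holds. We therefore assume that $\phi' \neq 0$ and that $\phi$ has order $d \geq 2$.

We need three facts about a local field $F \subset \Omega$, its absolute Galois group $G_F$ with the upper filtration $(G_F^u)_{u \geq 0}$, and the Herbrand function $\psi_{E/F}$ of a finite separable extension.
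\begin{itemize}
\item[(R1)] We have $G_F^u \cap G_E = G_E^{\psi_{E/F}(u)}$. Each open subgroup of $G_F$ contains some $G_F^u$.
\item[(R2)] Let $E/F$ be totally ramified with uniformizer $t$. The orbit $G_F^u \cdot t$ consists of the conjugates $z$ of $t$ such that $s(z,t) \geq \psi_{E/F}(u)$. Moreover $\psi_{E/F}^{-1}(u)$ is the average of $\min(s(z,t),u)$ over all conjugates $z$.
\item[(R3)] Only finitely many open subgroups of $G_F$ of a given index contain a given $G_F^u$.
\end{itemize}
For (R1) and (R2), see chapter IV of \cite{CL}, and the appendix of \cite{Del} when $E/F$ is not Galois. Fact (R3) is the finiteness of the number of separable extensions of bounded degree and discriminant (see \cite{Mass}). It depends on $k$ being finite.

Let $t_n = \phi^n(t)$, $F_n = k\dpar{t_n}$, $H_n = G_{t_n}$ and $H = \bigcup H_n$. The extensions $F_n/F_{n+1}$ are separable, totally ramified of degree $d$, and all isomorphic. If $\psi$ is their Herbrand function, then $\psi_{F_0/F_n}$ is the iterate $\psi^n$. For $\rho \geq 0$, put
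\[ U(\rho) = \bigcup_{n \geq 0} H_n^{\psi^{-n}(\rho)}. \]
By (R1), this is a normal subgroup of $H$ whose intersection with $H_n$ is $H_n^{\psi^{-n}(\rho)}$. By (R2),
\begin{equation}
\label{orbit}
U(\rho) \cdot t = \{ z \in H \cdot t,\ s(z,t) \geq \rho \}.
\end{equation}
Let $\cK$ be the closure of $H \cdot t$ in $\widehat{\Omega}$. Since $U(\rho)$ is normal, we have $s(\sigma z,z) \geq \rho$ for all $\sigma \in U(\rho)$ and $z \in \cK$. If $v(z)=v(t)$, then (W2) gives
\begin{equation}
\label{average}
s(\phi^n(z),t_n) = d^{-n} \sum_{\phi^n(z')=t_n} s(z,z').
\end{equation}
In particular, the points that are proximal to $t$ belong to $\cK$.

Extend the isomorphism $F_1 \to F_0$ that sends $t_1$ to $t_0$ to a $k$-automorphism $\iota$ of $\Omega$. It divides $v$ by $d$, preserves $s$ and commutes with $\phi$. We have $\iota H_{n+1}^u \iota^{-1} = H_n^u$, and hence $\iota U(\psi(\rho)) \iota^{-1} = U(\rho)$. The map $T = \iota \circ \phi$ fixes $t$, and $T(\sigma z) = \iota \sigma \iota^{-1} (T z)$ for $\sigma \in G$.

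Fix $\rho_0$ larger than $s(z,t)$ for every $z \neq t$ such that $\phi(z)=t_1$. Let $\rho_m = \psi^m(\rho_0)$ and
\[ U_m = U(\rho_m), \qquad N_m = U_m \cap H_0 = H_0^{\rho_m}, \qquad \cK_m = \{ z \in \cK,\ s(z,t) \geq \rho_m \}. \]
By (R2), for $\rho \geq \rho_0$ we have $\psi(\rho) = d\rho-c$ with $c<(d-1)\rho_0$, so that $\rho_m \to \infty$. The choice of $\rho_0$ also implies that $U_m \cap H_1$ fixes $t$. Hence $\iota N_{m+1} \iota^{-1} = N_m$, and
\begin{equation}
\label{deep}
N_m = \iota^{-m} N_0 \iota^m = H_m^{\rho_0}.
\end{equation}

\begin{lemm}
\label{compact}
The map $T$ is a homeomorphism $\cK_{m+1} \to \cK_m$, and $\cK_0$ is compact.
\end{lemm}

\begin{proof}
By \eqref{average} and (R2), we have $s(Tz,Tz') = \psi^{-1}(s(z,z'))$ if $z'=t$ and $s(z,z') \geq \rho_0$. Using the action of $H$ and continuity, we get the same formula for all $z,z' \in \cK$ with $s(z,z') \geq \rho_0$. The space $\cK_m$ is complete, $U_m \cdot t$ is dense in it by \eqref{orbit}, and $T$ maps $U_{m+1} \cdot t$ onto $U_m \cdot t$. This proves the first claim.

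Let $S_{n,m} = \{ z \in \cK_m,\ \phi^n(z)=t_n \}$. The map $T$ is a bijection $S_{n+1,1} \to S_{n,0}$. The map $\phi^n$ takes at most $d$ values on $S_{n+1,0}$, and each of its fibers lies in a translate of $S_{n,0}$ under $H$. Hence $|S_{n+1,0}| \leq d \, |S_{n+1,1}|$. A ball $\{ s(\cdot,z) \geq \rho_1 \}$ with $z \in S_{n+1,0}$ contains exactly $|S_{n+1,1}|$ points of $S_{n+1,0}$, because $z \in H_{n+1} \cdot t$. So $S_{n+1,0}$ meets at most $d$ such balls. Letting $n$ grow, we find that $\cK_0$ is the union of at most $d$ translates of $\cK_1$ under $H$. By the formula for $s(Tz,Tz')$, each $\cK_m$ is likewise the union of at most $d$ translates of $\cK_{m+1}$. Thus $\cK_0$ is totally bounded.
\end{proof}

\subsection{A group of symmetries}

Let $\cA$ be the set of points of $\cK_0$ that are fixed by $N_0$, and let $\cA_m = \cA \cap \cK_m$. These sets are compact and stable under $H_0$.

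\begin{lemm}
\label{group}
The set $\cA$ is a topological group with identity $t$, in such a way that the $\cA_m$ are open normal subgroups, $H_0$ acts by automorphisms, and $T$ restricts to a homomorphism $\cA_1 \to \cA$.
\end{lemm}

\begin{proof}
Take $z \in \cA$. The stabilizer of $t$ in $U_0$ is $N_0$, so we can define $\alpha_z : U_0 \cdot t \to \cK_0$ by $\alpha_z(\sigma t) = \sigma z$. If $s(\sigma t,\sigma' t) \geq \rho \geq \rho_0$, then $\sigma^{-1}\sigma' \in U(\rho) N_0$ by \eqref{orbit}, and hence $s(\sigma z,\sigma' z) \geq \rho$. So $\alpha_z$ extends to a $U_0$-equivariant map $\cK_0 \to \cK_0$ that does not increase distances. The group $U_0$ acts by isometries with one dense orbit, so all its orbits are dense. The compact image of $\alpha_z$ is therefore $\cK_0$. It follows that $\alpha_z$ permutes the finitely many balls of each radius, and is an isometry.

Conversely, a $U_0$-equivariant isometry $\alpha$ of $\cK_0$ is equal to $\alpha_z$ with $z=\alpha(t)$. This identifies $\cA$ with the group of these isometries, with product $z * z' = \alpha_z(z')$. The distance on $\cA$ is left invariant. It is also right invariant, because $\alpha_z(\sigma t)-\alpha_{z'}(\sigma t) = \sigma(z-z')$. Hence $\cA$ is a topological group and the balls $\cA_m$ are open normal subgroups.

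If $\gamma \in H_0$, then $\gamma$ normalizes $U_0$ and fixes $t$, so $\gamma \alpha_z \gamma^{-1} = \alpha_{\gamma z}$. Finally, if $z \in \cA_1$, then $z$ is fixed by $N_1$, so $Tz$ is fixed by $N_0$. The identity $T \circ \alpha_z = \alpha_{Tz} \circ T$ holds on $U_1 \cdot t$ by equivariance, and on $\cK_1$ by continuity.
\end{proof}

Let $\cB_m$ be the subgroup of $\cA_m$ formed by the points whose $H_0$-orbit is finite.

\begin{prop}
\label{trivial}
There exist $m_0$ and an open subgroup of $H_0$ that acts trivially on $\cB_{m_0}$.
\end{prop}

\begin{proof}
If $z \in \cK_1$, then $T$ maps $H_0 \cdot z$ bijectively to the orbit of $Tz$ under $\iota H_0 \iota^{-1}$. This group has index $d$ in $H_0$, so
\begin{equation}
\label{sizes}
|H_0 \cdot z| \leq |H_0 \cdot Tz| \leq d \, |H_0 \cdot z|.
\end{equation}
Thus $T$ induces injections of finite groups $\cB_{m+1}/\cB_{m+2} \to \cB_m/\cB_{m+1}$. They are bijective for all $m \geq m_0$, for some $m_0$. For such $m$, the group $T(\cB_{m+1})$ is dense in $\cB_m$, so the compact set $T(\cA_{m+1})$ contains $\cB_m$. By \eqref{sizes}, $T : \cB_{m+1} \to \cB_m$ is an isomorphism.

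Let $S$ be a set of representatives of $\cB_{m_0}/\cB_{m_0+1}$. Its preimage $S_j$ under $T^j : \cB_{m_0+j} \to \cB_{m_0}$ represents $\cB_{m_0+j}/\cB_{m_0+j+1}$. The sets $S_j$ therefore generate a dense subgroup of $\cB_{m_0}$. The stabilizers in $H_0$ of their elements are open, contain $N_0 = H_0^{\rho_0}$, and have bounded index by the first inequality of \eqref{sizes}. By (R3), there are only finitely many of these stabilizers. Their intersection acts trivially on $\cB_{m_0}$ by lemma \ref{group}.
\end{proof}

\subsection{Proof of theorem \ref{rigid}}

We first prove (1). Let $B$ be the index in $H_0$ of the subgroup given by proposition \ref{trivial}, and let $z \in \MM$ be proximal to $t$. For $n$ large, $z$ is fixed by $N_n$, so that $T^n z = \iota^n \phi^n(z)$ is fixed by $N_0$. This point belongs to $\Omega$ and is proximal to $t$, hence it belongs to $\cK$. Since $s(T^n z,t) = s(\phi^n(z),t_n)$, it belongs to $\cB_{m_0}$ for infinitely many $n$. For these $n$, the stabilizer of $\phi^n(z)$ in $H_n$ has index at most $B$. The open subgroup $H \cap H(\phi,z)$ therefore has index at most $B$ in $H$.

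It remains to see that $H$ has only finitely many open subgroups of index at most $B$. Suppose that $J_1,\hdots,J_M$ are distinct such subgroups. For $n$ large, the groups $J_i \cap H_n$ are distinct and contain $N_n$, which is $H_n^{\rho_0}$ by \eqref{deep}. As $F_n \simeq F_0$, fact (R3) bounds $M$ in terms of $B$ and $\rho_0$.

We now prove (2). Let $J$ be an open normal subgroup of $H$, and let $E/F_0$ be the finite separable extension whose absolute Galois group is $J \cap H_0$. The group $Q = H_n/(J \cap H_n)$ is the Galois group of an extension $E_n/F_n$ with $E_n \subset E$. We must bound $|Q|$ independently of $n$.

The function $\psi$ is convex, satisfies $\psi(0)=0$ and $\psi(u) \geq u$, and has final slope $d$. Let $u_0$ be its largest fixed point, so that $\psi^m(u) \to \infty$ for all $u>u_0$. Since $\psi^n(u_0)=u_0$, fact (R2) shows that $H_n^{u_0}$ is transitive on $H_n \cdot t$. Hence $[Q:Q^{u_0}] \leq [E:F_0]$. In the lower numbering, $Q^{u_0} = Q_j$ with $j = \lceil \psi_{E_n/F_n}(u_0) \rceil$. The quotient $Q_j/Q_{j+1}$ embeds in the additive or multiplicative group of the residue field $k_E$. Therefore $[Q:Q_{j+1}] \leq B'$, where $B' = [E:F_0] \cdot |k_E|$.

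The slope of $\psi_{E_n/F_n}^{-1}$ on $[j,j+1]$ is then at least $1/B'$, so that $Q_{j+1} \subset Q^u$ with $u = u_0+1/B'$. Choose $m$ such that $\psi^m(u) \geq \rho_0$. If $n \geq m$, then (R1) and \eqref{deep} give $H_n^u \cap H_{n-m} \subset H_{n-m}^{\rho_0} \subset H_0$. Hence $|Q^u| \leq d^m [E:F_0]$ and $|Q| \leq B' d^m [E:F_0]$. This bound does not depend on $n$, and the theorem is proved.

\section{Galois conjugates near a curve}
\label{secgal}

In this {\S} and the next, $f$ and $g$ are admissible, $d$ and $e$ are the orders of $\fb$ and $\gb$, and $C=\{\Phi=0\}$ is a transverse curve. Note that $\bar\Phi$ is neither zero nor a unit.

Let $Z$ be the normalization of the rigid analytic curve $C$. It is the generic fiber of the normalization $A$ of $\OO_K\dcroc{X,Y}/(\Phi)$. Its points and completed local rings are those of the Dedekind domain $A[1/p]$, and its functions bounded by $1$ are the elements of $A$ (lemma 7.1.9 and theorem 7.4.1 of \cite{dJ}). Thus $Z$ is smooth and connected, and the same holds over every finite extension of $K$. Its analytic functions form a domain, and a meromorphic identity that holds near one point holds on all of $Z$. We write $x,y : Z \to D$ for the two coordinates.

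\begin{lemm}
\label{fibers}
There exist constants $B_0$ and $c_0$ with the following properties.
\begin{enumerate}
\item The fibers of $x$ and $y$ on $Z$ have at most $B_0$ points, counted with multiplicity.
\item If $x_0 \in \Lambda_f$ and $v(\Phi(x_0,y_0))>c_0$, there is a point $(x_0,y_0') \in C$ such that $v(y_0'-y_0) \geq (v(\Phi(x_0,y_0))-c_0)/B_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\Phi = \sum_j a_j(X) Y^j$. The ideal generated by the $a_j$ is generated by those with $j \leq B_0$, for some $B_0$. For $x_0 \in D$, the minimum of the $v(a_j(x_0))$ is finite because $C$ is not vertical, and it is attained for some $j \leq B_0$. This gives (1) for $x$, and the case of $y$ is symmetric. By (W1), this minimum is bounded for $x_0 \in \Lambda_f$, and (2) follows from (W2).
\end{proof}

Until the end of \S \ref{secform}, we assume condition (2) of theorem B: there are distinct points $P_i=(x_i,y_i) \in \Lambda_f \times \Lambda_g$ such that $v(\Phi(P_i)) \to \infty$. By (W1), neither coordinate takes the same value infinitely often. Hence $v(x_i) \to 0$ and $v(y_i) \to 0$.

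We view $\sim_f$ and $\sim_g$ as equivalence relations on $C$ and on $Z$, by means of $x$ and $y$ respectively.

\begin{theo}
\label{balanced}
There exists $B$ such that each class of $\sim_g$ in $C$ meets at most $B$ classes of $\sim_f$, and each class of $\sim_f$ meets at most $B$ classes of $\sim_g$.
\end{theo}

\begin{proof}
By symmetry, it is enough to prove the first assertion.

\emph{Step 1: reduction modulo $\pi$.} Factor $\bar\Phi$ into irreducible elements of $k\dcroc{X,Y}$ and lift the factors to $\OO_K\dcroc{X,Y}$. After passing to a subsequence, one of these lifts $\Phi_1$ satisfies $v(\Phi_1(P_i)) \geq \eps$ for all $i$, for some $0<\eps \leq 1$. Since $v(x_i)$ and $v(y_i)$ tend to $0$, the series $\bar\Phi_1$ is not a unit times $X$ or $Y$. We can therefore assume that it is a distinguished polynomial in $X$, of some degree $\delta$, that is irreducible over $k\dpar{Y}$ and has a nonzero constant term. Fix $w \in \MM$ and a root $t \in \MM$ of $\bar\Phi_1(X,w)$.

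With a suitable normalization of $v$ on $\Omega$, there is an isomorphism of $k$-algebras $\OO_{\Kalg}/\pi \simeq \OO_\Omega/\{v \geq 1\}$ that preserves valuations $<1$. This is the tilting isomorphism of Fontaine and Wintenberger (see \S 4 of \cite{Win}). For $z \in D$, let $z^\flat \in \Omega$ be a lift of the image of $z$. Write $z \equiv_\eps z'$ if $v(z-z') \geq \eps$. We have $h(z,z')^\flat \equiv_1 \bar{h}(z^\flat,z'^\flat)$ for all $h \in \OO_K\dcroc{X,Y}$.

We can assume that $v(y_i)<1$. Choose a $k$-automorphism $j_i$ of $\Omega$ that multiplies $v$ by a constant and sends $w$ to $y_i^\flat$. By (W2), $x_i^\flat \equiv_{\eps/\delta} j_i(t')$ for some root $t'$ of $\bar\Phi_1(X,w)$. After composing $j_i$ with an element of $G_w$, we have $t'=t$.

Fix $n$ and $i$. We say that a solution $y'$ of $g^n(y')=g^n(y_i)$ and a solution $w'$ of $\gb^n(w')=\gb^n(w)$ \emph{match} if $y'^\flat \equiv_{e^{-n}} j_i(w')$. By (W2), used in $\Omega$ and in $\Kalg$, each $y'$ matches some $w'$ and each $w'$ matches some $y'$. Let $\eps_n = \min(\eps,e^{-n})/\delta$. We claim the following.
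\begin{itemize}
\item[($*$)] If $\gamma \in \Gal(\Kalg/K)$ fixes $g^n(y_i)$, and if $\gamma y_i$ matches $w'$, then there exists $\sigma \in G_{\gb^n(w)}$ such that $\sigma w = w'$ and $(\gamma x_i)^\flat \equiv_{\eps_n} j_i(\sigma t)$.
\end{itemize}
Indeed $v(\Phi_1(\gamma P_i)) \geq \eps$, so $\bar\Phi_1((\gamma x_i)^\flat, j_i(w'))$ has valuation at least $\delta \eps_n$. Hence $(\gamma x_i)^\flat \equiv_{\eps_n} j_i(t')$ for some root $t'$ of $\bar\Phi_1(X,w')$. Since $\bar\Phi_1$ is irreducible, $(t',w')$ is in the orbit of $(t,w)$ under $G_{\gb^n(w)}$.

\emph{Step 2: choice of a subsequence.} Let $\eta_i = 1/(i+1)$. The points of $\Lambda_f$ of valuation $>\eta_i/d$ generate a finite extension of $K$. By lemma \ref{conj} applied to $g$ and to this extension, we can pass to a subsequence so that the following hold for all $i \geq 1$.
\begin{itemize}
\item There exists $n_i \geq i$ such that $z_i = f^{n_i}(x_i)$ satisfies $\eta_i/d < v(z_i) \leq \eta_i$.
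\item For all $n \leq i$, the equation $g^n(y')=g^n(y_i)$ has $e^n$ distinct solutions, and they lie in the orbit of $y_i$ under $\Gamma_i = \Gal(\Kalg/K(z_i))$.
\end{itemize}

\emph{Step 3: use of the rigidity theorem.} Let $w'$ satisfy $\gb^n(w')=\gb^n(w)$ for some $n$. For $i \geq n$, choose $\gamma \in \Gamma_i$ such that $\gamma y_i$ is a solution that matches $w'$, and let $\sigma_i$ be given by ($*$). Since $f^{n_i}(\gamma x_i) = z_i$, we have
\[ j_i(\fb^{n_i}(\sigma_i t)) \equiv_{\eps_n} z_i^\flat \equiv_{\eps_n} j_i(\fb^{n_i}(t)). \]
Once $\eta_i<\eps_n$, this gives $s(\fb^{n_i}(\sigma_i t),\fb^{n_i}(t)) \geq \eps_n/\eta_i-1$, which tends to $\infty$ with $i$.

The points $\sigma_i t$ are roots of the polynomial $\bar\Phi_1(X,w')$, and there are countably many $w'$. A diagonal argument gives an infinite set of indices along which $\sigma_i t$ is eventually constant, for every $w'$. Corollary \ref{commens} now applies, with $I$ the set of the corresponding $n_i$. Hence $H(\fb,t) \cap H(\gb,w)$ has finite index $B_1$ in $H(\gb,w)$.

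\emph{Step 4: return to characteristic $0$.} Fix $n$, and let $M = \lceil e^n/B_1 \rceil$. The orbit of $t$ under $G_{\gb^n(w)}$ is finite, so $G_{\gb^n(w)} \cap H(\fb,t)$ fixes $\fb^m(t)$ for some $m$. The orbit of $\fb^m(t)$ under $G_{\gb^n(w)}$ then has at most $B_1$ elements.

For $i \geq \max(m,n)$, choose $e^n$ elements $\gamma \in \Gamma_i$ that send $y_i$ to the $e^n$ solutions of $g^n(y')=g^n(y_i)$. By ($*$), we can select $M$ of them for which the points $f^m(\gamma x_i)$ are congruent to each other for $\equiv_{\eps_n}$. The map $f^{n_i-m}$ sends all these points to $z_i$. By part (1) of lemma \ref{sep}, there is an integer $l \geq m$, independent of $i$, such that the $M$ points $f^l(\gamma x_i)$ coincide when $i$ is large. We have found conjugates $P_{i,1},\hdots,P_{i,M}$ of $P_i$ that have distinct second coordinates and the same image under $F = (f^l,g^n)$.

Since $F$ is finite, $C' = F(C)$ is a curve $\{\Psi=0\}$. We now move our points onto $C$. By lemma \ref{fibers}, there are points $P'_{i,1} \in C$ such that $P'_{i,1}-P_{i,1} \to 0$. By (W2), there are points $P'_{i,a} \in D^2$ such that $F(P'_{i,a}) = F(P'_{i,1})$ and $P'_{i,a}-P_{i,a} \to 0$. For $i$ large, these $M$ points are distinct by part (2) of lemma \ref{sep}. Write $\Psi \circ F = \Phi^c \Theta$ with $\Theta$ prime to $\Phi$. The ideal $(\Phi,\Theta)$ contains a nonzero polynomial in $X$, whose valuation at $P'_{i,a}$ stays bounded by (W1). Since $\Phi(P'_{i,a}) \to 0$, we have $\Theta(P'_{i,a}) \neq 0$ for $i$ large. As $\Psi \circ F$ vanishes at $P'_{i,a}$, this point lies on $C$.

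The points $F(P'_{i,1})$ tend to the boundary, so infinitely many fibers of $C \to C'$ have at least $M$ points. The finite map $Z \to Z'$ between the normalizations therefore has degree at least $M$. The fibers of $g^n \circ y$ on $Z$ have at most $e^n B_0$ points with multiplicity. Hence $C'$ meets each horizontal line in at most $e^n B_0/M \leq B_0 B_1$ points.

Finally, consider finitely many points of $C$ in one class of $\sim_g$. They have the same value of $g^n(y)$ for some $n$. For the corresponding $l$, the function $f^l(x)$ takes at most $B_0B_1$ values on them. This bound does not depend on $n$.
\end{proof}

\section{Logarithms and canonical forms}
\label{secform}

We keep the assumptions of \S \ref{secgal} and the constant $B$ of theorem \ref{balanced}. We enlarge $K$ when needed.

\begin{prop}
\label{super}
If $f$ is not stable, then neither is $g$, and $y^*\omega_g$ is a nonzero constant multiple of $x^*\omega_f$.
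\end{prop}

\begin{proof}
Let $r \geq 2$ be the order of $f$ at $0$. By lemma \ref{fibers}, there is a point $P \in Z$ such that $x(P) \in \Lambda_f$. Choose $l$ such that $f^l(x(P))=0$, and $n$ such that $g^n(y(P))$ lies in a small disk around $0$ on which $\beta_g$ is a coordinate. There is a coordinate $\tau$ on a closed disk centered at $P$ such that $\beta_f(f^l(x)) = \tau^a$ with $a \geq 1$. On this disk, $\theta(\tau) = \beta_g(g^n(y))$ is a nonconstant convergent series.

Given $N$, choose roots of unity $\zeta_0,\hdots,\zeta_B$ of order dividing a power of $r$, such that $\zeta_j/\zeta_{j'}$ has order $>N$ for $j \neq j'$. For each $\tau$, the points $\zeta_j \tau$ lie in one class of $\sim_f$, so two of them lie in one class of $\sim_g$. Thus $\theta(\zeta_j\tau) = \xi \, \theta(\zeta_{j'}\tau)$ for some $j \neq j'$ and some root of unity $\xi$, with $\xi=1$ if $g$ is stable. There are uncountably many $\tau$ and countably many triples $(j,j',\xi)$, so one of these equations holds identically. The exponents that occur in $\theta$ are then congruent modulo an integer $>N$.

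Since $N$ is arbitrary, $\theta = c \tau^b$ with $b \geq 1$. If $N \geq b$, then $\xi \neq 1$, so $g$ is not stable. Both $x^*\omega_f$ and $y^*\omega_g$ are nonzero constant multiples of $\mathrm{d}\tau/\tau$ near $P$, and $Z$ is connected.
\end{proof}

For the rest of this {\S}, $f$ and $g$ are stable. Let $\lambda = f'(0)$, and consider the functions $u = \Log_f(x)$ and $w = \Log_g(y)$ on $Z$. By theorem \ref{balanced}, each of them takes at most $B$ values on each fiber of the other.

\begin{lemm}
\label{finite}
The series $\bar\Phi$ is divisible neither by $X$ nor by $Y$. The maps $x,y : Z \to D$ are therefore finite and surjective, with finitely many ramification points.
\end{lemm}

\begin{proof}
Suppose that $X$ divides $\bar\Phi$. There is an index $j \geq 1$ such that, for $y_0$ near the boundary, the coefficient of $X^j$ in $\Phi(X,y_0)$ has valuation $\leq 1/2$. The constant term has valuation $\geq 1$, so there is a point $(x_0,y_0) \in C$ with $v(x_0) \geq 1/(2j)$. Let $y_0$ run through $\Lambda_g$. Then $w=0$ at these points, so $\Log_f(x_0)$ takes finitely many values. Since $x_0$ stays in a closed disk, $x_0$ takes finitely many values, which contradicts lemma \ref{fibers}. The case of $Y$ is symmetric, and the rest follows from Weierstrass preparation.
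\end{proof}

The local degree of $\Log_f$ at a point is the product of the local degrees of $f$ along its orbit. An orbit passes at most once through each of the finitely many critical points of $f$. The local degrees of $u : Z \to \Aff$ are therefore bounded.

\begin{prop}
\label{algebraic}
The image of $(u,w)$ is an irreducible algebraic plane curve, finite over both axes. If $\cC$ is its normalization, every fiber of $Z \to \cC$ is infinite.
\end{prop}

\begin{proof}
Let $D_0$ be a closed disk around $0$ that $\Log_f$ maps isomorphically onto itself. The affinoids $V_l = \{ f^l(x) \in D_0 \}$ increase and exhaust $Z$. The map $u : V_l \to \lambda^{-l} D_0$ is finite and flat, of degree $d^l \deg(x)$. Let $Q_l(U,W)$ be the squarefree part of the characteristic polynomial of $w$ for this map. It is monic in $W$, its coefficients are analytic in $U \in \lambda^{-l} D_0$, and its zero set is the image of $V_l$ under $(u,w)$. Its degree is therefore at most $B$.

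On $\lambda^{-l}D_0$, the polynomial $Q_l$ divides $Q_{l+1}$, so they agree for $l$ large. They glue to a monic squarefree polynomial $Q(U,W)$ with entire coefficients, whose zero set is the image of $(u,w)$. For each $w_0 \in K$, the entire function $Q(U,w_0)$ has at most $B$ distinct zeros. A $p$-adic entire function with finitely many zeros is a polynomial, so $Q \in K[U,W]$ by interpolation. The analytic functions on $Z$ form a domain over every finite extension of $K$, so one absolutely irreducible factor of $Q$ vanishes on the image of $(u,w)$. Hence $Q$ is absolutely irreducible. The curve $Q=0$ is finite over the $u$-axis and, by symmetry, over the $w$-axis.

Since $Z$ is normal, $(u,w)$ lifts to a map $Z \to \cC$. Let $\cC_l \subset \cC$ be the affinoid $\{u \in \lambda^{-l}D_0\}$. Each of its connected components maps onto $\lambda^{-l}D_0$, so $\pi_0(\cC_l) \to \pi_0(\cC_{l+1})$ is surjective. As $\cC$ is connected, so is $\cC_l$ for $l$ large. The finite flat map $V_l \to \cC_l$ then has degree $d^l \deg(x)/\deg_W(Q)$. This tends to $\infty$ while the local degrees stay bounded.
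\end{proof}

\begin{prop}
\label{binomial}
There exist integers $a,b \geq 1$ and $c \in \Kalg^\times$ such that $w^a = c u^b$.
\end{prop}

\begin{proof}
Suppose first that $f$ has a critical point $z \notin \Lambda_f$. For each $j \geq 0$, choose $R_j \in Z$ such that $f^j(x(R_j))=z$. Then $\mathrm{d}u$ vanishes at $R_j$, and the values $u(R_j) = \lambda^{-j}\Log_f(z)$ are distinct. For $j$ large, $\partial Q/\partial W$ and $w$ do not vanish at $R_j$, and $y$ is unramified there. It follows that $\mathrm{d}w$ vanishes at $R_j$, and that $y(R_j)$ is a critical point of $\Log_g$. Hence $w(R_j) \in g'(0)^{\ZZ} \cdot \Log_g(z')$ for one of the finitely many critical points $z'$ of $g$.

The curve $Q=0$ thus has infinitely many points with coordinates in a finitely generated subgroup of $\Kalg^\times$. By a theorem of Lang \cite{Lan}, an irreducible curve of $\mathbf{G}_m^2$ with this property, in characteristic $0$, is a translate of a subtorus. Our curve is finite over both axes, so its equation has the required form. The same argument applies if $g$ has a critical point outside $\Lambda_g$.

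Suppose now that all the critical points of $f$ and $g$ are preperiodic. Then $u : Z \to \Aff$ has only finitely many ramification points outside $u^{-1}(0)$. Since the fibers of $Z \to \cC$ are infinite, the finite map $u : \cC \to \Aff$ is unramified outside $u^{-1}(0)$. It is therefore a Kummer cover: $\cC$ is an affine line, with a coordinate $\tau$ such that $u=\tau^a$. The same holds for $w$, so that $w = (c_1\tau+c_2)^b$ with $c_1 \neq 0$. We must show that $c_2=0$. This is clear if $C$ contains a point of $\Lambda_f \times \Lambda_g$, since $u=w=0$ at such a point.

In general, suppose that $c_2 \neq 0$. Then $u \neq 0$ at the zeros of $w$, so $\tau : Z \to \Aff$ is unramified at all but finitely many of them. Hence all but finitely many zeros of $\Log_g$ have order exactly $b$. As $\Log_g'$ vanishes only on $\Lambda_g$, the meromorphic function $\kappa = (\Log_g')^b/(\Log_g)^{b-1}$ has finitely many zeros and poles in $D$. It is a rational function times a unit, and is therefore bounded near the boundary.

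For $i$ large, the leading term of $\Log_g$ at $y_i$ is $b^{-b}\kappa(y_i)(Y-y_i)^b$. By part (2) of lemma \ref{sep}, $\Log_g$ has no other zero in a disk of fixed radius around $y_i$. On that disk, $\Log_g$ has the same absolute value as this leading term. Lemma \ref{fibers} gives points $(x_i,y_i') \in C$ such that $y_i'-y_i \to 0$, and we conclude that $\Log_g(y_i') \to 0$. However $u=0$ at these points, so $\Log_g(y_i') = c_2^b$. This is a contradiction.
\end{proof}

\section{Unlikely intersections}
\label{secmain}

We begin with theorem B, from which the other two theorems follow.

\begin{proof}[Proof of theorem B]
It is clear that (1) implies (2). Assume (2). If one of the two series is not stable, then by proposition \ref{super} and symmetry, neither is stable and (3) holds. If both are stable, proposition \ref{binomial} gives the relation between the logarithms, and its logarithmic derivative gives (3).

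The poles of $x^*\omega_f$ on $Z$ are the points of $x^{-1}(\Lambda_f)$, and those of $y^*\omega_g$ are the points of $y^{-1}(\Lambda_g)$. Hence (3) implies (4).

Assume (4). By symmetry, we can suppose that $\bar\Phi$ has an irreducible factor that is prime to $Y$. Let $Y^m$ be the largest power of $Y$ dividing $\bar\Phi$. For $y_0$ near the boundary, some coefficient of $\Phi(X,y_0)$ has valuation $m v(y_0)$, and the constant term has a larger valuation. Hence $\Phi(X,y_0)$ has a zero in $D$. Taking $y_0 \in \Lambda_g$ gives (1).
\end{proof}

\begin{proof}[Proof of theorem C]
We first prove (1). The statement is clear for horizontal and vertical lines, so we take $C$ transverse. Let $C_n = (f^n \times f^n)(C)$ and $\lambda=f'(0)$.

Suppose that $C$ contains infinitely many preperiodic points, so that $\Log_f(y)^a = c \, \Log_f(x)^b$ on $C$. By lemma \ref{finite}, $\Phi$ is a unit times a distinguished polynomial in $Y$. If $\delta$ is its degree, then $v(y) \geq \min(1,v(x))/\delta$ on $C$. Fix $x_0 \notin \Lambda_f$ with $v(x_0)<1$, and for each $n$ choose $(x,y) \in C$ such that $f^n(x)=x_0$. We have $v(f^n(y)) \geq v(x_0)/\delta$, and $\Log_f$ is bounded on closed disks. Therefore
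\[ v(\Log_f(x)) = -n v(\lambda) + \mathrm{O}(1) \quad \text{and} \quad v(\Log_f(y)) \geq -n v(\lambda) - \mathrm{O}(1). \]
This forces $a \geq b$, and $a=b$ by symmetry. Hence $\Log_f(y) = c' \Log_f(x)$ on $C$ for some $c'$, and the same equation holds on every $C_n$. Near the origin, it defines a single smooth branch. For $n$ large, $C_n$ passes through the origin and so contains this branch. Distinct curves have a finite intersection, so $C_n=C_{n+1}$.

Conversely, suppose that $C_n$ is periodic, and choose a point of $C_n$ with no coordinate in $\Lambda_f$. Its orbit gives infinitely many points of $C_n$ that converge to the origin along a branch $\Log_f(y) = c' \Log_f(x)$ with $c' \neq 0$. So $C_n$ contains this branch. Condition (3) of theorem B then holds on $C_n$, and hence on $C$.

We now prove (2). After enlarging $K$ and factoring $\Phi$, we can assume that $\Phi$ defines a curve $C$. If $C$ is horizontal or vertical, we use the fact that a closed disk contains only finitely many preperiodic points. Suppose that $C$ is transverse and that $\Phi(x_i,y_i) \to 0$ for some points $(x_i,y_i) \in \Lambda_f \times \Lambda_g$ outside $C$. Then condition (2) of theorem B holds. Lemma \ref{fibers} gives points $(x_i,y_i') \in C$ such that $y_i'-y_i \to 0$, and $y_i' \in \Lambda_g$ by condition (4). By lemma \ref{sep}, $y_i'=y_i$ for $i$ large, which is a contradiction.
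\end{proof}

In order to treat invertible series in theorem A, we need one more lemma.

\begin{lemm}
\label{invert}
If $g \in X \cdot \OO_K\dcroc{X}$ is invertible and of infinite order, there exists $M \geq 1$ such that $g^M(x)$ is conjugate to $x$ over $K$ for all $x \in \preper(g)$.
\end{lemm}

\begin{proof}
After replacing $g$ by an iterate, we have $g'(0) \equiv 1 \bmod p^2$. A preperiodic point $x$ is periodic, and we can assume that its exact period $N$ is at least $2$. Let $\ell$ be a prime dividing $N$ and let $h=g^{N/\ell}$. All the points $g^j(x)$ are zeros of the series $(h^\ell(X)-X)/(h(X)-X) \in \OO_K\dcroc{X}$. Its constant term is $1+h'(0)+\cdots+h'(0)^{\ell-1} \equiv \ell \bmod p^2$, which has valuation at most $v(p)$. Its zeros therefore form at most $v(p)$ Galois orbits. Since $g$ is invertible and commutes with the Galois action, $x$ is conjugate to $g^j(x)$ for some $1 \leq j \leq v(p)$. It is then conjugate to $g^M(x)$ with $M=v(p)!$.
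\end{proof}

\begin{proof}[Proof of theorem A]
The hypothesis implies that $f$ is admissible. If $g$ is noninvertible, it is admissible too, and we apply theorem B to the diagonal. Condition (4) says that $\preper(f)=\preper(g)$. Condition (3) gives $\omega_f=\omega_g$, since both forms have residue $1$ at $0$. If $f$ is stable, then so is $g$, and $\Log_f=\Log_g$. Both series are linear in this coordinate, so they commute.

Suppose now that $g$ is invertible, and let $h=g^M$ be as in lemma \ref{invert}. The set $\Lambda_f$ is stable under the Galois action, so the graph of $h$ contains infinitely many points of $\Lambda_f \times \Lambda_f$. By theorem B, we have $h(\Lambda_f) \subset \Lambda_f$ and, comparing residues at $0$, $h^*\omega_f=\omega_f$. Since $h$ is injective and preserves valuations, every point of $\Lambda_f$ is periodic under $g$.

The equality $h^*\omega_f=\omega_f$ means that $\beta_f \circ h = c \beta_f$ near $0$, where $c=h'(0)$. As $h$ has infinite order, $c$ is not a root of unity. Let $x \neq 0$ be a periodic point of $g$, and let $r$ be the order of $f$ at $0$. For $n$ large, $\beta_f \circ f^n$ is analytic on the disk $\{ v \geq v(x) \}$. The identity $\beta_f \circ f^n \circ h = c^{r^n} \beta_f \circ f^n$ holds near $0$, hence on this disk. It forces $\beta_f(f^n(x))=0$, so that $x \in \Lambda_f$. Thus $\preper(f)=\preper(g)$.

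Finally, the series $\beta_f \circ g \circ \beta_f^{-1}$ commutes with $cX$ and is therefore linear. If $f$ is stable, it is linear in the same coordinate, and $f \circ g = g \circ f$.
\end{proof}

\section{Applications and open questions}
\label{secend}

\subsection{Stable $p$-adic dynamical systems}
Following \S 4.4 of \cite{Ber}, a stable $p$-adic dynamical system of finite height is a maximal commuting subset $\Dyn$ of $X \cdot \OO_K\dcroc{X}$ that contains a stable admissible series $f$, as well as an invertible series whose derivative at $0$ is not a root of unity. One puts $\preper(\Dyn)=\preper(f)$. We can now say to what extent this set determines $\Dyn$.

\begin{coro}
If $\Dyn$ and $\Dyn'$ are two stable $p$-adic dynamical systems of finite height over $\OO_K$, and if $\preper(\Dyn) \cap \preper(\Dyn')$ is infinite, then $\Dyn=\Dyn'$.
\end{coro}

\begin{proof}
Take stable admissible series $f \in \Dyn$ and $g \in \Dyn'$. We saw in the proof of theorem A that $\Log_f=\Log_g$. Both systems consist of all the elements of $X \cdot \OO_K\dcroc{X}$ that are linear in this coordinate.
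\end{proof}

\subsection{Maps between dynamical systems}
Applying theorem B to a graph gives a rigidity statement for power series.

\begin{coro}
Let $f$ and $g$ be stable and admissible, and let $h \in X \cdot \OO_K\dcroc{X}$ vanish to finite order $m$ at $0$. If $h(x) \in \preper(g)$ for infinitely many $x \in \preper(f)$, then $\Log_g(h(X)) = c \cdot \Log_f(X)^m$ for some $c \in K^\times$.
\end{coro}

\begin{proof}
By theorem B, $\Log_g(h(X))^a$ is a constant multiple of $\Log_f(X)^b$. Comparing the orders at $0$ gives $b=am$, and we take $a$-th roots.
\end{proof}

If $f$ and $g$ are endomorphisms of formal groups, their logarithms have simple zeros. Since $h$ has finitely many critical points, we get $m=1$, and $h$ is a homomorphism. This case is due to Serban (see \S 1 of \cite{Serb}).

\subsection{What is left open}
Our arguments do not cover the following three situations.

The first is that of two invertible series of infinite order. If they have infinitely many periodic points in common, do they have commuting iterates? Lemma \ref{invert} still applies, but there is no analogue of the relation $\sim_f$.

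The second is that of subvarieties of dimension at least $2$ in $D^n$. The graph of a formal group law shows that they are not all explained by relations between pairs of coordinates.

The third is that of an infinite perfect residue field, which is allowed in \cite{Ber} and \cite{Serb}. The finiteness of $k$ is used in the proofs of both parts of theorem \ref{rigid}.

\end{document}
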